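# A short proof of the Basile–Bertini large deviation principle for degenerate jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basile and Bertini proved a joint large deviation principle for the empirical measure and flow of a Markov jump process on a compact space whose jump rate may vanish. We give a short, self-contained proof. In the likelihood of a path, the jump rate can be moved from the departure point of each jump to its arrival point, at the cost of one boundary factor. This removes the degeneracy and reduces the lower bound to the law of large numbers for a finite Markov chain. The proof needs neither the integrability condition nor the level-set condition of Basile and Bertini. It requires only that the set of absorbing states have empty interior, which is also necessary when the reference measure has no atoms.

## 1. Introduction

### Setting

Let $E$ be a compact metric space. Throughout we fix:

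- a Borel probability $\lambda$ on $E$ that charges every nonempty open set;
- a continuous function $p:E^2\to(0,\infty)$ with $\int p(x,y)\,\lambda(dy)=1$ for all $x$;
- a continuous function $r:E\to[0,\infty)$.

Put $c(x,y)=r(x)p(x,y)$ and $E_0=\{r=0\}$. We write $\|\cdot\|$ for the supremum norm and $\nu(f)=\int f\,d\nu$.

Under $\mathbb P_x$, let $X$ be the jump process started at $x$ with rates $c(z,y)\lambda(dy)$. At a state $z$ it waits an exponential time of rate $r(z)$ and then jumps according to $p(z,y)\lambda(dy)$. The points of $E_0$ are absorbing. Let $Z_0=x,Z_1,\dots$ be the successive states and $N_T$ the number of jumps up to time $T$. The *empirical measure* and *empirical flow* are

$$
\mu_T=\frac1T\int_0^T\delta_{X_t}\,dt,\qquad 
Q_T=\frac1T\sum_{i=1}^{N_T}\delta_{(Z_{i-1},Z_i)} .
$$

The pair takes values in the space $\mathscr M$ of pairs $(\mu,Q)$, where $\mu$ is a probability on $E$ and $Q$ is a finite positive measure on $E^2$. We give $\mathscr M$ the topology of weak convergence.

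Call $Q$ *balanced* if its two marginals agree. Let $\mu c$ denote the measure $\mu(dx)c(x,y)\lambda(dy)$, and let $\Psi(h)=h\log h-h+1$, with $\Psi(0)=1$. Define

$$
I(\mu,Q)=
\begin{cases}
\displaystyle\int\Psi\Big(\frac{dQ}{d(\mu c)}\Big)\,d(\mu c)&\text{if $Q$ is balanced and }Q\ll\mu c,\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
$$

**Theorem.**

**(a)** *The function $I$ is convex and has compact level sets.*

**(b)** *Let $C\subset\mathscr M$ be closed and $\ell<\inf_C I$. There is $K<\infty$ such that*

$$
\mathbb P_x\big((\mu_T,Q_T)\in C\big)\le Ke^{-\ell T}\qquad\text{for all }x\in E,\ T>0 .
$$

**(c)** *Suppose that $E_0$ has empty interior. Let $A\subset\mathscr M$ be open and $\inf_A I<\ell<\infty$. There is $T_0<\infty$ such that*

$$
\mathbb P_x\big((\mu_T,Q_T)\in A\big)\ge \frac{r(x)}{2\|r\|}\,e^{-\ell T}\qquad\text{for all }x\in E,\ T\ge T_0 .
$$

The function $r$ has a positive minimum on each nonempty compact set $E_1\subset E\setminus E_0$. So, if $E_0$ has empty interior, then for all such $E_1$, all closed $C$ and all open $A$,

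$$
\begin{aligned}
\limsup_{T\to\infty}\ \sup_{x\in E_1}\frac1T\log\mathbb P_x\big((\mu_T,Q_T)\in C\big)&\le-\inf_C I,\\
\liminf_{T\to\infty}\ \inf_{x\in E_1}\frac1T\log\mathbb P_x\big((\mu_T,Q_T)\in A\big)&\ge-\inf_A I .
\end{aligned}\tag{1}
$$

### Previous results

The main theorem of Basile and Bertini [1, Theorem 2.3] consists of (a) and (1). They prove it under two further hypotheses:

- **(iii)** $\lambda(1/r)<\infty$;
- **(iv)** the ratio $\lambda(r<2\delta)/\lambda(\delta\le r<2\delta)$ stays bounded along some sequence $\delta\to0$.

Condition (iii) gives $\lambda(E_0)=0$, so $E_0$ has empty interior. The theorem above therefore contains theirs. Two minor differences of convention are reconciled in Section 5.

To my knowledge, the proof in [1] is the only one in the literature. The subject goes back to Donsker and Varadhan [4], and the neighbouring results cover different settings. Bertini, Faggionato and Gabrielli [2] treat the measure and flow on countable state spaces. Dupuis and Liu [6] treat the empirical measure of reversible jump processes on a compact space, with rates bounded away from zero. Markov renewal processes are treated on finite state spaces by Mariani and Zambotti [8] and on countable ones by Jia, Jiang and Wu [7]. Mariani and Zambotti [9] also treat the empirical measure on a Polish space when the visited states are i.i.d.

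### What is new

The new part is the proof of the lower bound, which is the difficult half of [1]. There it uses a law of large numbers on the continuous state space, an abstract entropy lemma, and a density theorem for $I$. The density theorem requires the Lebesgue decomposition of $\mu$, an integrability estimate for $\log(1/r)$, and four successive approximations [1, Lemmas 4.5 and 5.4–5.7]. The hardest approximation moves mass between level sets of $r$.

We replace this machinery by the identity

$$
r(z_n)\prod_{i=1}^n r(z_{i-1})=r(z_0)\prod_{i=1}^n r(z_i).\tag{2}
$$

It lets us compare $X$ with a process with rates $e^{G(x,y)}r(y)\lambda(dy)$, which has no absorbing states. When $G$ is a step function, this process projects exactly onto a finite Markov chain. Neither singular measures nor neighbourhoods of $E_0$ need separate treatment. The only probabilistic limit theorems used are the laws of large numbers for a finite irreducible chain and for the Poisson process. No result of [1] and no large deviation theorem is used.

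The proof also gives more. Conditions (iii) and (iv) are replaced by a weaker topological condition, and the dependence of the lower bound on the starting point is explicit.

The other ingredients are classical. The upper bound is the usual exponential Chebyshev argument, as in [1, 2]. Identity (2) is the telescoping behind Doob's $h$-transform. Change of measure, and mixing with a reference point to gain irreducibility, are standard [4; 5, Chapter 8]. Finite partitions are a familiar route to Sanov's theorem [3], and step functions also appear in one of the approximations of [1].

## 2. Two elementary formulas

**The density of a path.** For a bounded Borel function $k\ge0$ on $E^2$, put $\bar k(x)=\int k(x,y)\lambda(dy)$. Let $\mathbb P^k_x$ be the law of the jump process with rates $k(z,y)\lambda(dy)$, started at $x$. Thus $\mathbb P_x=\mathbb P_x^c$ and $\bar c=r$. The rates are bounded, so $N_T<\infty$ almost surely.

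A path on $[0,T]$ from $z_0=x$ is described by its number of jumps $n\ge0$, the jump times $0<t_1<\dots<t_n\le T$, and the states $z_1,\dots,z_n$. Multiplying the holding-time densities, the jump densities and the final survival probability shows that under $\mathbb P^k_x$ the path has probability density

$$
L_k=e^{-T\mu_T(\bar k)}\prod_{i=1}^n k(z_{i-1},z_i)\tag{3}
$$

with respect to $\sum_{n\ge0}dt_1\cdots dt_n\,\lambda(dz_1)\cdots\lambda(dz_n)$. This reference measure does not depend on $k$.

**The dual form of $I$.** For bounded Borel functions $F$ on $E^2$ and $\phi$ on $E$, put $\nabla\phi(x,y)=\phi(y)-\phi(x)$ and

$$
I_{F,\phi}(\mu,Q)=Q(F)-(\mu c)(e^F-1)+Q(\nabla\phi).
$$

**Lemma 1.** *We have $I=\sup_{F,\phi}I_{F,\phi}$. The supremum may be taken over bounded Borel functions or over continuous functions.*

*Proof.* In either class, $\sup_\phi Q(\nabla\phi)$ is $0$ if $Q$ is balanced and $+\infty$ otherwise.

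Put $\beta=\mu c$ and consider $\sup_F\{Q(F)-\beta(e^F-1)\}$. It is the same in both classes, because a bounded Borel function is the $(Q+\beta)$-a.e. limit of a uniformly bounded sequence of continuous functions.

If $\beta(B)=0<Q(B)$ for some $B$, the choices $F=n\mathbf 1_B$ show that this supremum is infinite. Otherwise $Q=h\beta$ for some $h\ge0$, and the expression equals $\int(hF-e^F+1)\,d\beta$. The integrand is at most $\Psi(h)$. When $F$ is $\log h$ truncated to $[-n,n]$, the integrand is nonnegative and increases to $\Psi(h)$ as $n\to\infty$. Monotone convergence finishes the proof. ∎

## 3. The upper bound

*Proof of (a) and (b).* In this section $F$ and $\phi$ are continuous, so each $I_{F,\phi}$ is continuous and affine. By Lemma 1, $I$ is convex and lower semicontinuous.

Since $I_{1,0}(\mu,Q)=Q(1)-(e-1)\mu(r)$, the mass $Q(1)$ is bounded on the closed set $\mathcal K=\{I_{1,0}\le\ell\}$. Hence $\mathcal K$ is compact, and so is its closed subset $\{I\le\ell\}$. This proves (a).

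By (3), $L_{ce^F}=e^{TI_{F,0}(\mu_T,Q_T)}L_c$. Integrating gives $\mathbb E_x\,e^{TI_{F,0}(\mu_T,Q_T)}=1$. Also $TQ_T(\nabla\phi)=\phi(X_T)-\phi(x)\le2\|\phi\|$. By Markov's inequality,

$$
\mathbb P_x\big(I_{F,\phi}(\mu_T,Q_T)>\ell\big)\le e^{2\|\phi\|}e^{-\ell T}.\tag{4}
$$

Let $C$ be closed and $\ell<\inf_CI$. By Lemma 1, the open sets $\{I_{F,\phi}>\ell\}$ cover $C$. Finitely many of them cover the compact set $C\cap\mathcal K$, and $\{I_{1,0}>\ell\}$ covers the rest of $C$. Summing (4) over this finite cover gives (b). ∎

## 4. The lower bound

Assume that $E_0$ has empty interior. Then the finite measure

$$
m(dy)=r(y)\lambda(dy)
$$

charges every nonempty open set.

Let $V(\mu,Q)=\mu(r)-Q(\log p)$, a continuous function on $\mathscr M$. To a bounded Borel function $G$ on $E^2$ we associate

$$
k(x,y)=e^{G(x,y)}r(y),\qquad J_G(\mu,Q)=Q(G)-\mu(\bar k)+V(\mu,Q).\tag{5}
$$

The next lemma says that imitating the process with rates $k$ costs at most $J_G$, and that this cost never exceeds $I$.

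**Lemma 2.** *For every bounded Borel function $G$:*

1. *on paths starting at $x$, we have $\displaystyle L_c\ge\frac{r(x)}{\|r\|}\,e^{-TJ_G(\mu_T,Q_T)}L_k$;*
2. *$J_G\le I$ on $\mathscr M$.*

*Proof.* By (3) and (5), and then by (2),

$$
r(x)\,e^{-TJ_G(\mu_T,Q_T)}L_k
=r(z_0)\,e^{-T\mu_T(r)}\prod_{i=1}^n p(z_{i-1},z_i)\,r(z_i)
=r(z_n)L_c\le\|r\|L_c .
$$

This is part 1.

For part 2 we may assume that $Q$ is balanced. For $\delta>0$, take the bounded function

$$
F=G-\log p+\nabla\log(r+\delta).
$$

Balance gives $Q(F)=Q(G)-Q(\log p)$. Moreover,

$$
c(x,y)e^{F(x,y)}=\frac{r(x)}{r(x)+\delta}\,e^{G(x,y)}\big(r(y)+\delta\big)\le k(x,y)+\delta e^{\|G\|}.
$$

Hence, by Lemma 1,

$$
I(\mu,Q)\ge Q(F)-(\mu c)(e^F)+\mu(r)\ge J_G(\mu,Q)-\delta e^{\|G\|}.
$$

Let $\delta\to0$. ∎

We now choose $G$ so that a given neighbourhood becomes typical.

**Lemma 3.** *Let $(\mu,Q)\in\mathscr M$ with $Q$ balanced. Suppose that $\mu$ and $Q$ charge all nonempty open subsets of $E$ and $E^2$ respectively. For every neighbourhood $A$ of $(\mu,Q)$ and every $\varepsilon>0$, there is a bounded Borel function $G$ such that the events*

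$$
B_T=\big\{(\mu_T,Q_T)\in A,\ \ J_G(\mu_T,Q_T)\le J_G(\mu,Q)+\varepsilon\big\}
$$

*satisfy $\inf_{x\in E}\mathbb P^k_x(B_T)\to1$ as $T\to\infty$.*

*Proof.* Since $V$ is continuous, we may shrink $A$ so that $V\le V(\mu,Q)+\varepsilon/2$ on $A$. Shrinking it further, we may assume that it consists of the pairs $(\mu',Q')$ with

$$
|\mu'(f)-\mu(f)|<\gamma,\qquad |Q'(F)-Q(F)|<\gamma,
$$

for some $\gamma>0$ and finitely many continuous functions $f$ and $F$. Fix $\theta>0$ with $\theta(1+Q(1))<\gamma$.

*Step 1: a partition.* Take a finite net in $E$, and assign each point of $E$ to the nearest point of the net, breaking ties by index. This partitions $E$ into Borel cells $S_1,\dots,S_d$, each containing an open ball. If the net is fine enough, each $f$ oscillates by at most $\theta$ on every $S_i$, and each $F$ by at most $\theta$ on every $S_i\times S_j$. Put

$$
a_i=\mu(S_i)>0,\qquad b_{ij}=Q(S_i\times S_j)>0,
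$$

$$
\Delta_T=\sum_i|\mu_T(S_i)-a_i|+\sum_{i,j}|Q_T(S_i\times S_j)-b_{ij}| .
$$

The integrals of $f$ over $S_i$ against $\mu_T$ and $\mu$ have the form $u'\mu_T(S_i)$ and $ua_i$, with $u,u'\in[\inf_{S_i}f,\sup_{S_i}f]$. Their difference is $u'(\mu_T(S_i)-a_i)+(u'-u)a_i$. Summing over cells, and arguing in the same way for $F$, we get

$$
|\mu_T(f)-\mu(f)|\le\|f\|\Delta_T+\theta,\qquad
|Q_T(F)-Q(F)|\le\|F\|\Delta_T+\theta Q(1).\tag{6}
$$

*Step 2: the choice of $G$.* Set

$$
G=\log\frac{b_{ij}}{a_i\,m(S_j)}\quad\text{on }S_i\times S_j .
$$

Both $G$ and $\bar k$ are constant on cells, so

$$
Q_T(G)-\mu_T(\bar k)\le Q(G)-\mu(\bar k)+(\|G\|+\|\bar k\|)\Delta_T .\tag{7}
$$

By (6), (7) and the bound on $V$ in $A$, there is $\eta>0$, independent of $x$ and $T$, such that $\{\Delta_T<\eta\}\subset B_T$.

*Step 3: a finite chain.* Under $\mathbb P^k_x$, the rate of jumping from any $z\in S_i$ into $S_j$ is

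$$
\int_{S_j}k(z,y)\,\lambda(dy)=\frac{b_{ij}}{a_i}=:w_{ij}>0 .
$$

This does not depend on $z$. So the index of the occupied cell is an irreducible Markov chain on $\{1,\dots,d\}$ with rates $w_{ij}$, where jumps within a cell are recorded as transitions $i\to i$. Its invariant law is $(a_i)$, because balance gives

$$
\sum_ia_iw_{ij}=\sum_ib_{ij}=\sum_ib_{ji}=a_j\sum_iw_{ji}.
$$

For a finite irreducible chain, the fraction of time spent in each state converges almost surely to its invariant probability [10, Theorem 3.8.1]. Thus $\mu_T(S_i)\to a_i$ almost surely.

Realize the finite chain with independent unit Poisson processes $\Pi_{ij}$, where $\Pi_{ij}$ runs at speed $w_{ij}$ while the chain is at $i$ and triggers the transitions $i\to j$. Since $\Pi_{ij}(t)/t\to1$ almost surely,

$$
Q_T(S_i\times S_j)=\frac1T\,\Pi_{ij}\big(w_{ij}T\mu_T(S_i)\big)\longrightarrow w_{ij}a_i=b_{ij}.
$$

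Hence $\mathbb P_x^k(\Delta_T<\eta)\to1$. The law of $\Delta_T$ depends on $x$ only through the cell containing $x$, so the convergence is uniform in $x$. ∎

*Proof of (c).* Choose $(\mu,Q)\in A$ with $I(\mu,Q)<\ell$.

The flow $m\otimes m$ is balanced and has the bounded density $r(y)/p(x,y)$ with respect to $\lambda c$. Therefore $I(\lambda,m\otimes m)<\infty$. Replace $(\mu,Q)$ by

$$
(1-s)(\mu,Q)+s(\lambda,m\otimes m)
$$

with $s>0$ small. Since $A$ is open and $I$ is convex, we still have $(\mu,Q)\in A$ and $I(\mu,Q)<\ell$. Now $\mu$ and $Q$ charge all nonempty open sets.

Apply Lemma 3 with $\varepsilon=\ell-I(\mu,Q)$. By part 2 of Lemma 2, $J_G(\mu_T,Q_T)\le\ell$ on $B_T$. Integrating part 1 of Lemma 2 over $B_T$ gives

$$
\mathbb P_x\big((\mu_T,Q_T)\in A\big)\ge\mathbb P_x(B_T)\ge\frac{r(x)}{\|r\|}\,e^{-\ell T}\,\mathbb P^k_x(B_T).
$$

For large $T$, the last probability is at least $1/2$ for all $x$. This completes the proof of the theorem. ∎

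## 5. Remarks

**The topology.** In [1], flows carry the bounded weak\* topology. On positive measures this is the weak topology used here. Indeed, the two topologies agree on each set $\{Q\ge0:Q(1)<n\}$, and these sets are open in both and cover the positive cone.

**Jumps from a state to itself.** In [1], the flow is written as a sum over the times at which $X_{t-}\ne X_t$. If $\lambda$ has no atoms, this equals our $Q_T$ almost surely.

If $\lambda$ has an atom $z$, then $r(z)>0$ under (iii), and the jumps $z\to z$ must be counted for the statement to hold. Otherwise, starting from $z$, the event $(\mu_T,Q_T)=(\delta_z,0)$ would have probability

$$
\exp\big\{-Tr(z)\big[1-p(z,z)\lambda(\{z\})\big]\big\}.
$$

This would violate the upper bound, since $I(\delta_z,0)=r(z)$. With our convention the theorem holds with or without atoms.

**The hypothesis on $E_0$ is sharp.** Suppose that the interior of $E_0$ contains two points $u\ne v$. Choose disjoint open sets $U,U'\subset E_0$ with $u\in U$ and $v\in U'$. The open set

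$$
A=\{(\mu,Q):\mu(U)>0,\ \mu(U')>0\}
$$

contains $(\tfrac12(\delta_u+\delta_v),0)$, where $I$ vanishes. But the process visits at most one absorbing state, so $\mathbb P_x((\mu_T,Q_T)\in A)=0$ for all $x$ and $T$.

If $\lambda$ has no atoms, every nonempty open set contains two points. In that case the lower bound in (1) fails from every starting point as soon as $E_0$ has nonempty interior.

**New cases.** Take $E=[0,1]$, Lebesgue measure and $p\equiv1$. The theorem covers $r(x)=x^\alpha$ for all $\alpha>0$, whereas (iii) requires $\alpha<1$. It also covers the case where $r$ is the distance to a Cantor set of positive measure, in which the process is almost surely absorbed in finite time.
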